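# Collapse of a Lennard-Jones mixture under an activity bias: a proof of the transition at zero field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Lennard-Jones mixture biased by the effective-potential activity has a dynamic transition exactly at $s=0$, at every temperature and density. For Brownian dynamics the inactive phase is a collapsed state. It sets in at a bias of order $N^{-2/3}$, and its dynamical free energy at small bias is of order $s^{13/6}N^{16/9}$. For Newtonian dynamics with canonical initial conditions, with or without a heat bath, the free energy is of order $sN^{31/3}$.

---

A snapshot of a supercooled liquid reveals little about how slowly it relaxes. This has motivated a statistical mechanics of trajectories, in which each history is weighted by $e^{-sK}$ and $K$ measures its activity. Garrahan *et al.* [1] showed that kinetically constrained models have a first-order transition at $s=0$ in this ensemble. Hedges *et al.* [2] then found numerical evidence of active–inactive coexistence in the Kob-Andersen (KA) mixture [3].

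Pitard, Lecomte and van Wijland [4] built an activity from the interparticle forces and simulated the KA mixture with up to 393 particles. Above a threshold $s_c(N)$ they found a dynamical free energy growing as $N^{1+\alpha}$, with $\alpha\simeq0.43$. They could not decide whether $s_c(N)$ tends to zero. Fullerton and Jack [5] showed that this transition differs from that of [2], and left its non-extensive character unexplained. Das and Limmer [6] biased one-dimensional repulsive particles with the same kind of activity and observed a highly compressed cluster. Fluctuating hydrodynamics predicts that diffusive systems of linear size $L$ become inhomogeneous at a bias of order $L^{-2}$ [7,8], but it presupposes local equilibrium at finite density. To our knowledge, neither the location of the transition of [4] nor its exponent has been established.

This letter has three aims: to prove that the transition exists and lies at $s=0$, to determine its finite-size exponents, and to identify the inactive phase. A rough count indicates what to expect for Brownian particles. A droplet with spacing $a$ gains $sNa^{-14}$ from the bias. Holding it together takes a force $a^{-13}N^{-1/3}$ per particle, at a cost $N^{1/3}a^{-26}$. The two balance when $a^{-12}\sim sN^{2/3}$. Most of the work lies in proving that at small $s$ no other state does better.

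We begin with the model. There are $N$ particles, of finitely many species in any proportions, in a periodic cube of side $L=(N/\rho)^{1/3}$. The energy is $U=\sum_{i<j}v_{ij}(r_{ij})$. The pair potentials are smooth for $r>0$, vanish beyond some $r_0\ge1$, and satisfy

$$
\Big|\frac{d^k}{dr^k}\big[v_{ij}(r)-A_{ij}r^{-12}\big]\Big|\le Cr^{-6-k},\qquad k=0,1,2,\quad A_{ij}>0. \tag{1}
$$

This includes the KA mixture with a smooth cutoff. We absorb the temperature into $U$, which only rescales $s$ and time. The activity of [4] and its dynamical free energy are then given by

$$
V_{\rm eff}=\tfrac14|\nabla U|^2-\tfrac12\Delta U,\qquad K=\int_0^tV_{\rm eff}\,dt',\qquad
\psi(s,N)=\lim_{t\to\infty}\frac{\ln Z}{t}, \tag{2}
$$

where $Z=\langle e^{-sK}\rangle$ and the initial state is canonical. Throughout, $N$ is large. The letters $c,C$ denote positive constants independent of $N$ and $s$, and $f\asymp g$ means $cg\le f\le Cg$.

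Our central results are the following.

**Theorem 1.** *Consider Brownian dynamics, $dx=-\nabla U\,dt+\sqrt2\,dB$, and put $y=sN^{2/3}$. There are constants $0<s_0<s_1$ and $y_0$ such that:*

*(a) For $-1<s\le0$, one has $-C|s|N\le\psi\le0$.*

*(b) For $0<s\le s_0$, one has $0\le\psi\le CsN(1+y^{7/6})$. If also $y\ge y_0$, then*

$$
\psi(s,N)\asymp sNy^{7/6}=s^{13/6}N^{16/9}, \tag{3}
$$

*and in the biased steady state at least $cN$ particles, on average, have their nearest neighbor at a distance $\asymp y^{-1/12}$.*

*(c) For $s\ge s_1$, one has $\psi\asymp sN^{31/3}$.*

**Theorem 2.** *Consider Newtonian dynamics with unit masses. The system may be isolated, or coupled to a Langevin bath of fixed friction $\gamma$, or coupled to an Andersen bath of fixed collision rate $\gamma$ per particle. For $s\ge CN^{-14/3}$, the upper and lower limits of $t^{-1}\ln Z$ are both $\asymp sN^{31/3}$. For $s<0$, $Z$ is infinite at every $t>0$.*

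The proofs start from some elementary geometry. Let $u_{ij}$ be the unit vector from $i$ to the nearest image of $j$, and define

$$
f_{ij}=-v_{ij}'(r_{ij}),\qquad r_i=\min\big(1,\min_{j\ne i}r_{ij}\big),\qquad \mathcal D=\sum_ir_i^{-14}\ge N .
$$

For $m>3$, $k\ge0$ and $q\ge1$,

$$
\sum_ir_i^{-k}\sum_{j:\,r_{ij}\ge qr_i}r_{ij}^{-m}\le Cq^{3-m}\sum_ir_i^{-m-k}. \tag{4}
$$

To see this, assign each pair to the member $l$ with the smaller $r_l$. The partners of $l$ lie at least $qr_l$ from it and at least $r_l$ from one another, and summing over spherical shells gives (4). The case $q=1$ covers all pairs. Since $\Delta r^{-12}=132\,r^{-14}$, it follows from (1) that

$$
c\mathcal D-CN\le\Delta U\le C\mathcal D,\qquad c\sum_ir_i^{-12}-CN\le U\le C\sum_ir_i^{-12}. \tag{5}
$$

The balls $B(x_i,r_i/2)$ are disjoint. If a ball $B$ of radius $R\ge1$ contains $n$ particles, we therefore have $\sum_{i\in B}r_i^3\le CR^3$, and Hölder's inequality gives

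$$
n^{17/3}\le CR^{14}\sum_{i\in B}r_i^{-14}. \tag{6}
$$

Next we bound $V_{\rm eff}$ from below, by comparing the forces transmitted through parallel planes. A similar cut argument is used for particles on a curve in [9]. Put $\ell=L/N\asymp N^{-2/3}$ and $r_*=\min_i r_i$.

**Lemma 1.** *There is $c_1>0$ such that $r_*\le c_1\ell$ implies $|\nabla U|^2\ge cr_*^{-26}/N$ and $V_{\rm eff}\ge cr_*^{-26}/N$. In every configuration, $V_{\rm eff}\ge-CN\ell^{-14}$.*

*Proof.* Choose a coordinate axis $e$ with $|u_{ij}\cdot e|\ge1/\sqrt3$ for the closest pair. For a plane normal to $e$, let $\Pi=\sum f_{ij}|u_{ij}\cdot e|$, summed over the bonds that cross it. When the plane sweeps past particle $i$, $\Pi$ changes by $e\cdot\nabla_iU$. Any two values of $\Pi$ thus differ by at most $\sqrt N|\nabla U|$.

Attractive forces are bounded, so a plane separating the closest pair has $\Pi\ge cr_*^{-13}-CN^2$. By the one-dimensional Hardy–Littlewood maximal inequality, some other plane has at most $Ch/\ell$ particles within distance $h$, for every $h>0$. The $k$th particle on either side of that plane is at distance at least $ck\ell$, so there

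$$
\Pi\le C\sum_{k,l\ge1}[(k+l)\ell]^{-13}\le C\ell^{-13}.
$$

As $N^2\ll\ell^{-13}$, the bound on $|\nabla U|$ follows for small $c_1$. It dominates $\Delta U\le CNr_*^{-14}$, because $r_*^{-12}\ge cN^8$. Finally, if $r_*>c_1\ell$, then $\Delta U\le CN\ell^{-14}$. ∎

We now specialize to Brownian dynamics with $s>-1$. The Girsanov and Feynman–Kac formulas give $Z=(\chi_0,e^{-tH_s}\chi_0)$. Here $H_s=-\Delta+(1+s)V_{\rm eff}$, and $\chi_0\propto e^{-U/2}$ is normalized. By Lemma 1 the potential is bounded below and diverges at collisions, so $H_s$ has a simple ground state $\chi_s$ with energy $-\psi$. The function $\psi$ is convex and differentiable in $s$, with $\psi(0)=0$. The biased steady state is $\chi_s^2dx$, and its mean activity is $\langle V_{\rm eff}\rangle_s=-\psi'(s)$.

Let $\chi$ be a normalized real Lipschitz function supported away from collisions. Write $\langle\cdot\rangle$ for the average in $\chi^2dx$, and set

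$$
I=\int\big|\nabla\chi+\tfrac12\chi\nabla U\big|^2=\int|\nabla\chi|^2+\langle V_{\rm eff}\rangle,\qquad D=\langle\mathcal D\rangle .
$$

The Rayleigh–Ritz principle takes the Donsker–Varadhan form [10]

$$
\psi=\sup_\chi\big[-s\langle V_{\rm eff}\rangle-I\big]=\sup_\chi\Big[s\int|\nabla\chi|^2-(1+s)I\Big]. \tag{7}
$$

Trial functions that decay faster than any power at collisions are also admissible, by truncation. The second expression shows that $\psi\le0$ for $s\le0$. With $\chi=\chi_0$, it shows that $\psi\ge0$ for $s\ge0$.

For any locally bounded vector field $\xi$ on configuration space, integration by parts and the Cauchy–Schwarz inequality give

$$
\big|\langle\xi\cdot\nabla U-\nabla\cdot\xi\rangle\big|\le2\big(I\,\langle|\xi|^2\rangle\big)^{1/2}, \tag{8}
$$

where the divergence is understood as a distribution. Taking $\xi=\nabla U$ yields $\langle|\nabla U|^2\rangle\le\frac32\langle\Delta U\rangle+\frac92I$, and hence

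$$
-\langle V_{\rm eff}\rangle\ge\tfrac18\langle\Delta U\rangle-\tfrac98I. \tag{9}
$$

The lower bound in (3) comes from a droplet. For small $a\ge N^{-1/18}$, take

$$
\chi^2\propto e^{-U-W},\qquad W=a^{-13}N^{-1/3}\sum_i|x_i|,
$$

where $|x_i|$ is the periodic distance to the origin. Then $I=\frac14\langle|\nabla W|^2\rangle=\frac14N^{1/3}a^{-26}$.

This measure minimizes the mean of $U+W$ plus the relative entropy with respect to the uniform law. We compare it with the following law. Assign the particles, in uniformly random order, to $N$ sites of a cubic lattice of spacing $a$ within $CaN^{1/3}$ of the origin. Then spread each particle uniformly over a cube of side $a/2$. For this law $U+W\le CNa^{-12}$, and the relative entropy is

$$
\ln\frac{L^{3N}}{N!\,(a/2)^{3N}}\le CNa^{-12}.
$$

Since $U\ge-CN$ and relative entropy is nonnegative, we obtain $\langle W\rangle\le CNa^{-12}$. By Markov's inequality, with probability at least $1/2$, half of the particles lie within $CaN^{1/3}$ of the origin. Then (6) gives $D\ge cNa^{-14}$. For $0<s\le1$, (5), (7) and (9) imply

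$$
\psi\ge csNa^{-14}-CsN-N^{1/3}a^{-26}.
$$

Choose $a^{-12}=\lambda y$, with $\lambda$ a small constant. Once $y$ is large, this gives $\psi\ge csNy^{7/6}$.

The matching upper bound rests on an inequality valid for every state $\chi$:

$$
D\le C\big(N+I+N^{32/39}I^{7/13}\big). \tag{10}
$$

To prove it, we sort compressed particles according to whether they are surrounded. A particle that is not surrounded can escape on its own. Surrounded particles can be decompressed collectively. In both cases, preventing the motion costs $I$.

Fix a large constant $q$ and put $\delta=1/(200q)$. Call particle $i$ *caged* if, for every unit vector $e$, some $j$ has $r_{ij}\le2qr_i$ and $u_{ij}\cdot e\ge\delta/2$.

**Lemma 2.** *If $q$ is large enough, then*

$$
\Big\langle\sum_{i\ {\rm uncaged}}r_i^{-14}\Big\rangle\le\tfrac14D+C(I+N). \tag{11}
$$

*Proof.* Fix $i$ and a unit vector $e$. Write $\partial=e\cdot\nabla_i$ and $\tau_j=u_{ij}\cdot e$, and define

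$$
\theta=\min\big(1,(2-\Theta)_+\big),\qquad \Theta=\max_{j\neq i}\,\min\Big(\frac{\tau_j}{\delta},\,3-\frac{r_{ij}}{qr_i}\Big).
$$

This cutoff has three properties:

- $|\partial\theta|\le C_q/r_i$.
- Where $\theta>0$, every $j$ with $r_{ij}\le qr_i$ has $\tau_j<2\delta$.
- If $i$ is uncaged, then $\theta=1$ for all $e$ in a spherical cap of area at least $cq^{-2}$.

Let $I_{i,e}=\int(\partial\chi+\frac12\chi\partial U)^2$. Expanding $\int(\partial\chi+\frac12\chi\partial U-\zeta\chi)^2\ge0$ gives $I_{i,e}\ge\langle\zeta\partial U-\partial\zeta-\zeta^2\rangle$. With $\zeta=\frac12\theta^2\partial U$,

$$
\begin{aligned}
I_{i,e}&\ge\big\langle\tfrac14\theta^2(\partial U)^2-\theta|\partial\theta||\partial U|-\tfrac12\theta^2\partial^2U\big\rangle\\
&\ge\big\langle-\theta^2\big(\tfrac12\partial^2U+7r_i^{-1}\partial U\big)-C_qr_i^{-2}\big\rangle,
\end{aligned}
$$

where the second line follows by completing a square. By (1), the bond $ij$ contributes to $-(\frac12\partial^2U+7r_i^{-1}\partial U)$ the amount

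$$
12A_{ij}r_{ij}^{-14}\Big[\tfrac12-7\tau_j^2-7\tau_j\frac{r_{ij}}{r_i}\Big]+O\big(r_i^{-1}r_{ij}^{-7}\big).
$$

The bracket is at least $1/2$ when $\tau_j\le0$. It is at least $1/4$ when $0<\tau_j<2\delta$ and $r_{ij}\le qr_i$. Where $\theta>0$, the leading terms of the bonds with $r_{ij}\le qr_i$ therefore add up to at least $c(r_i^{-14}-1)$. The leading term of any longer bond is at least $-Cr_i^{-1}r_{ij}^{-13}$.

Average over $e$, sum over $i$, and bound the long bonds and the error terms by (4). This gives

$$
\frac I3\ge cq^{-2}\Big\langle\sum_{i\ \rm uncaged}r_i^{-14}\Big\rangle-Cq^{-10}D-C_q\Big\langle\sum_ir_i^{-8}\Big\rangle,
$$

with $c$ and $C$ independent of $q$. Fix $q$ large, and use $r^{-8}\le\eta r^{-14}+C_\eta$ with $\eta$ small. ∎

For the caged particles we need a displacement field that opens all cages at once and shortens no bond appreciably. We use the gradient of a convex function. The idea is borrowed from Serre's compensated integrability [11], where a positive stress tensor is tested against an optimal transport map. In our setting the map depends on the random configuration, so its divergence in configuration space must also be controlled. We construct it directly.

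**Lemma 3.** *Let $a\le\rho^{-1/3}$, let $S$ be a nonempty set of labels, and put $\epsilon=a|S|^{1/3}/L\le1$. There is a function $\Phi$ on $\mathbb R^3$, depending measurably on $(x_i)_{i\in S}$ only, with these properties.*

*(i) $0\le{\rm Hess}\,\Phi\le1$, and $\varphi(z)=\Phi(z)-\epsilon|z|^2/2$ is $L$-periodic.*

*(ii) For $i\in S$ and $0<R\le a/2$, $\Phi$ exceeds its tangent plane at $x_i$ by more than $R^2/4$ somewhere in the closed ball $B(x_i,R)$.*

*(iii) The field $\xi^S=(\nabla\varphi(x_1),\dots,\nabla\varphi(x_N))$ satisfies $\nabla\cdot\xi^S\ge-3\epsilon N$ as a distribution.*

*Proof.* Let $\mathcal G$ be the convex set of functions $G$ on $\mathbb R^3$ such that $G(b)-|b|^2/2$ is convex and $g(b)=G(b)-|b|^2/(2\epsilon)$ is $\epsilon L$-periodic. The Legendre transform $G^*$ of any such function satisfies (i). Indeed, the Hessian bounds are dual to the strong convexity of $G$, and

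$$
G^*(z)-\frac{\epsilon|z|^2}2=\max_b\Big[-\frac{|b-\epsilon z|^2}{2\epsilon}-g(b)\Big].
$$

We minimize over $\mathcal G$ the functional

$$
J(G,x)=\sum_{i\in S}G^*(x_i)+a^{-3}\int_{[0,\epsilon L]^3}g(b)\,db .
$$

Because $(\epsilon L)^3=a^3|S|$, adding a constant to $G$ does not change $J$, and we may impose $g(0)=0$. The functions $g$ are periodic and uniformly semiconvex, so they then form a compact set. A minimizer exists and can be chosen measurably. Changing the periodic image of an $x_i$ shifts $J$ by an amount independent of $G$. Let $\Phi=G^*$ for the chosen minimizer.

To prove (iii), note that $J$ is jointly convex in $(G,x)$. Hence $\Psi(x)=\min_GJ(G,x)$ is convex. At each point it is touched from above by the differentiable function $J(G,\cdot)$, so $\nabla_i\Psi=\nabla\Phi(x_i)$. For $i\in S$ this gives $\nabla_i\cdot\xi^S_i=\Delta_i\Psi-3\epsilon\ge-3\epsilon$. For $i\notin S$, the function $\varphi$ does not depend on $x_i$, and $\nabla_i\cdot\xi_i^S=\Delta\varphi(x_i)\ge-3\epsilon$.

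To prove (ii), put $b_0=\nabla\Phi(x_i)$ and $h=R^2/4$, and define

$$
Q(b)=b\cdot x_i-\Phi(x_i)+h+\tfrac12|b-b_0|^2 .
$$

The function $G-Q$ is convex, with minimum $-h$ at $b_0$. Suppose that (ii) fails. For $|b-b_0|=R$, take $z=x_i+b-b_0$ in the inequality $G(b)\ge b\cdot z-\Phi(z)$. This gives

$$
G(b)\ge b\cdot x_i-\Phi(x_i)+\tfrac34R^2=Q(b).
$$

By convexity, $\{Q>G\}\subset B(b_0,R)$. Now set

$$
\tilde G(b)=G(b)+\sup_{k\in L\mathbb Z^3}(Q-G)_+(b-\epsilon k).
$$

Each difference $G(b)-G(b-\epsilon k)$ is affine in $b$. Thus $\tilde G$ is the supremum of $G$ and of functions of the form $|b|^2/2+{\rm affine}$, and it belongs to $\mathcal G$. Since $\tilde G\ge\max(G,Q)$, we have $\tilde G^*\le\Phi$ everywhere and $\tilde G^*(x_i)\le Q^*(x_i)=\Phi(x_i)-h$. The integral term of $J$ increases by at most $\frac{4\pi}3R^3a^{-3}h<h$. So $J(\tilde G,x)<J(G,x)$, a contradiction. ∎

**Lemma 4.** *There is $a_0>0$ such that, for $a\le a_0$,*

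$$
\Big\langle\sum_{i\ {\rm caged},\ r_i\le a}r_i^{-14}\Big\rangle\le CaD+Ca^{11/3}(NI)^{1/2}D^{1/3}. \tag{12}
$$

*Proof.* Put each label $i$ in $S$ independently, with probability $w_i=\min(1,(2-r_i/a)_+)$. Let $P_S(x)$ be the resulting probability of $S$, and take

$$
\xi=\sum_SP_S\,\xi^S,\qquad \xi^\emptyset=0 .
$$

Let $M$ be the number of particles with $r_i<2a$, so that $M\le\min(N,(2a)^{14}\mathcal D)$. Every $S$ with $P_S>0$ contains all $i$ with $r_i\le a$ and has $|S|\le M$. For such $S$,

$$
\epsilon N\le CaM^{1/3}N^{2/3}\le Ca^{17/3}\mathcal D. \tag{13}
$$

*The size of $\xi$.* Periodicity and ${\rm Hess}\,\varphi\ge-\epsilon$ bound each component of $\nabla\varphi$ by $\epsilon L$. Hence

$$
|\xi|^2\le3Na^2M^{2/3}\le CNa^{34/3}\mathcal D^{2/3}. \tag{14}
$$

*The divergence of $\xi$.* The map $\nabla\varphi$ is 1-Lipschitz. Therefore $|\xi^S\cdot\nabla w_i|\le r_i/a\le2$ when $r_i<2a$, and this derivative vanishes otherwise. Also $\sum_S|\partial P_S/\partial w_i|=2$. Lemma 3(iii) and (13) then give

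$$
\nabla\cdot\xi\ge-Ca^{17/3}\mathcal D-4M\ge-Ca^3\mathcal D. \tag{15}
$$

*The work done along $\xi$.* Using the nearest image of $x_j$, put $\sigma_{ij}=u_{ij}\cdot[\nabla\Phi(x_j)-\nabla\Phi(x_i)]$. This is nonnegative by convexity, and

$$
-\xi^S\cdot\nabla U=\sum_{i<j}f_{ij}\sigma_{ij}-\epsilon\sum_{i<j}f_{ij}r_{ij}. \tag{16}
$$

By (4), Hölder's inequality and $M\le N$, the last term is at most

$$
C\epsilon\sum_ir_i^{-12}\le Ca\,(M/N)^{1/7}N^{1/7}\mathcal D^{6/7}\le Ca^3\mathcal D
$$

in absolute value.

Consider next the attractive bonds in the first sum. Let $n(z)$ be the number of particles in $B(z,r_0)$, and let $\omega(z)\le2r_0$ be the oscillation of $\nabla\Phi$ on that ball. On a ball of fixed radius, the gradient of a convex function is bounded by a constant times the $L^1$ norm of the function on the doubled ball [12]. Subtract a suitable affine function from $\Phi$ and apply the Poincaré inequality twice. This gives $\omega(z)\le C\int_{B(z,2r_0)}\Delta\Phi$. Integrating over the box, we find $\int\omega\le C\epsilon N$. Moreover $\int n^{17/3}\le C\mathcal D$ by (6).

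Each interacting pair lies in $B(z,r_0)$ for a set of $z$ of volume at least $c$. The attractive bonds thus contribute at most

$$
C\int n^2\omega\le C\mathcal D^{6/17}(\epsilon N)^{11/17}\le Ca^{11/3}\mathcal D
$$

in absolute value, by Hölder's inequality and (13).

All remaining terms $f_{ij}\sigma_{ij}$ are nonnegative. Let $n_a$ be the number of caged particles with $a/2<r_i\le a$. Such a particle belongs to $S$, and the convex hull of its neighbors within $2qa$ contains $B(x_i,R)$, with $R=\delta a/4$. By Lemma 3(ii) and convexity, $\Phi$ exceeds its tangent plane at $x_i$ by more than $R^2/4$ at one of these neighbors, say $j$. That excess is at most $\sigma_{ij}r_{ij}$, so $\sigma_{ij}\ge ca$. For small $a_0$ we also have $f_{ij}\ge ca^{-13}$. A bond is selected in this way at most twice, and averaging (16) over $S$ gives

$$
-\xi\cdot\nabla U\ge ca^{-12}n_a-Ca^3\mathcal D. \tag{17}
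$$

Insert (14), (15) and (17) into (8), use $\langle\mathcal D^{2/3}\rangle\le D^{2/3}$, and divide by $a^2$:

$$
a^{-14}\langle n_a\rangle\le CaD+Ca^{11/3}(NI)^{1/2}D^{1/3}.
$$

Summing over the scales $a,a/2,a/4,\dots$ proves (12). ∎

We can now prove (10). We may assume that $D/N$ exceeds a large constant. Then $a=(4N/D)^{1/14}$ is below $a_0$, and the first term of (12) is at most $D/8$. Particles with $r_i>a$ contribute at most $Na^{-14}=D/4$ to $D$. Adding (11) and (12) leaves

$$
\tfrac38D\le C(I+N)+C(N/D)^{11/42}(NI)^{1/2}D^{1/3}.
$$

Either $D\le C(I+N)$, or $D^{13/14}\le CN^{16/21}I^{1/2}$. Both alternatives imply (10).

Since $-V_{\rm eff}\le C\mathcal D$, equations (7) and (10) give, for $0<s\le s_0$ with $s_0$ small,

$$
\psi\le\sup_{I\ge0}\big[CsN+CsN^{32/39}I^{7/13}-\tfrac12I\big]\le CsN+Cs^{13/6}N^{16/9}.
$$

This is the upper bound in Theorem 1(b). Letting $s\downarrow0$ shows that $\psi'(0)\le CN$. Part (a) follows from $\psi(s)\ge s\psi'(0)$.

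The same estimates describe the inactive phase. Put $a_*=y^{-1/12}$, with $y\ge y_0$, and consider any $\chi$ that achieves at least $\psi/2$ in (7). Then $I\le CsD$ and $D\ge cNa_*^{-14}$, and (10) gives $D\asymp Na_*^{-14}$. For $s_0$ small and $y_0$ large, the uncaged particles contribute at most $D/2$, by (11).

Let $\lambda$ be a small constant. Caged particles with $r_i\le\lambda a_*$ contribute at most $C\lambda D$, by (12). Particles with $r_i>a_*/\lambda$ contribute at most $C\lambda^{14}D$. At least $D/4$ therefore comes from particles with $\lambda a_*<r_i\le a_*/\lambda$, and their mean number is at least $cN$. Up to sign, a maximizing sequence converges in $L^2$ to $\chi_s$, so this also holds in the steady state. Theorem 1(b) is proved.

At large bias, or in the presence of inertia, a different structure becomes accessible. Lemma 1 gives $t^{-1}\ln Z\le CsN\ell^{-14}\asymp sN^{31/3}$ for $s>0$ and any dynamics. We show that a single chain of particles attains this order.

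Place all the particles on a line that closes around the box along a coordinate axis, and minimize $U$ over their positions on it. At a minimizer $x^*$ the longitudinal forces vanish by minimality, and the transverse forces vanish by collinearity. Lemma 1 then shows that every gap exceeds $c_1\ell$. At least half of the gaps are at most $2\ell$. Consequently, whenever $|x_i-x_i^*|\le c_1\ell/4$ for all $i$,

$$
\|{\rm Hess}\,U\|\le\Lambda,\qquad \Delta U\ge cN\Lambda,\qquad\text{where }\Lambda=C\ell^{-14}\asymp N^{28/3}.
$$

Let $d=\lambda\Lambda^{-1/2}\ll\ell$, with $\lambda$ a small constant, and let $\mathcal B$ be the set where $|x_i-x_i^*|\le d$ for all $i$. On $\mathcal B$ we have $|\nabla U|^2\le\lambda^2N\Lambda$, and so

$$
V_{\rm eff}\le-cN\Lambda. \tag{18}
$$

For Brownian dynamics, a product trial function supported in $\mathcal B$ can be chosen with $\int|\nabla\chi|^2\le CN\Lambda$. Hence $\psi\ge[c(1+s)-C]N\Lambda$, which proves Theorem 1(c).

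For isolated Newtonian dynamics, the quantity $|x-x^*|+\Lambda^{-1/2}|p|$ grows at most at the exponential rate $\sqrt\Lambda$ while $x\in\mathcal B$. A trajectory for which it starts below $de^{-\sqrt\Lambda t}$ stays in $\mathcal B$ up to time $t$. These initial conditions have probability at least $c_Ne^{-6N\sqrt\Lambda t}$, with $c_N>0$ independent of $t$. With an Andersen bath we also require that no collision occur, which has probability $e^{-\gamma Nt}$. In both cases (18) gives

$$
\liminf_{t\to\infty}t^{-1}\ln Z\ge csN\Lambda-CN\sqrt\Lambda. \tag{19}
$$

For the Langevin bath, $dp=-(\nabla U+\gamma p)dt+\sqrt{2\gamma}\,dB$, we use the standard control bound [13]

$$
\ln Z\ge-s\,\tilde{\mathbb E}K-{\rm Ent}(\tilde P|P). \tag{20}
$$

It holds for any path law $\tilde P$ of finite relative entropy with respect to the true law $P$. Put $T'=\gamma\Lambda^{-1/2}$ and $d'=(T'/\Lambda)^{1/2}\le d$. Let $\tilde P$ be the stationary Langevin process with the same noise, friction $\sqrt\Lambda$, and confining potential

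$$
\tilde U=T'\sum_i\big(1-|x_i-x_i^*|^2/d'^2\big)^{-1}.
$$

Its temperature is $T'$. It never leaves $\mathcal B$, since its energy has drift at most $3N\gamma$. The two drifts differ by $\nabla U-\nabla\tilde U-(\sqrt\Lambda-\gamma)p$, and each of these three terms has mean square at most $CN\Lambda T'$. By Girsanov's formula the relative entropy grows at a rate at most $CN\Lambda T'/\gamma=CN\sqrt\Lambda$. So (19) holds again. Since $\Lambda^{-1/2}\asymp N^{-14/3}$, the first claim of Theorem 2 follows.

For $s<0$, fix $N$ and $t$, and apply (20) to a stationary process at a high temperature $T'$. We use the Hamiltonian flow in the isolated and Andersen cases, and friction $\gamma/T'$ with unchanged noise in the Langevin case. The canonical mean energy is $O(T')$, so the relative entropy is $O(T')$ in each case. Integration by parts gives

$$
\langle V_{\rm eff}\rangle_{T'}=\big(\tfrac14T'-\tfrac12\big)\langle\Delta U\rangle_{T'}.
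$$

As $T'\to\infty$, the configurational density tends pointwise to the uniform one, for which $\mathcal D$ is not integrable. By (5) and Fatou's lemma, $\langle\Delta U\rangle_{T'}\to\infty$. The right side of (20) therefore diverges, which completes the proof of Theorem 2.

We return to the location of the transition. For Brownian dynamics and $s>0$, convexity gives

$$
\frac{\psi(s)}s\le-\langle V_{\rm eff}\rangle_s\le\frac{\psi(2s)}s .
$$

Define $s_c(N)$ as the first positive bias at which $|\langle V_{\rm eff}\rangle_s|/N$ reaches a fixed, sufficiently large level. Theorem 1 then yields

$$
s_c(N)\asymp N^{-2/3}\asymp L^{-2}.
$$

By convexity and part (a), the activity per particle stays bounded for $-1/2\le s\le0$. It tends to $-\infty$ with $N$ at every fixed $s>0$. The order parameter thus jumps exactly at $s=0$, and the small positive threshold left open in [4] is excluded. With inertia, the non-extensive regime begins no later than $s\asymp N^{-14/3}$, and $\psi$ is infinite for all $s<0$.

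The exponent $\alpha$ is $7/9$ for Brownian dynamics at small fixed bias. It is $28/3$ at large bias, and at every positive bias for the inertial dynamics of Theorem 2. If instead the energy is strictly fixed at a value of order $N$, then (5) gives $\mathcal D\le(\sum_ir_i^{-12})^{7/6}\le CN^{7/6}$, so that $\alpha\le1/6$. The value $0.43$ is therefore not the asymptotic exponent in any of these settings. Our results take $t\to\infty$ before $N\to\infty$, and we do not claim that simulations with finite times and finite populations of clones have reached the states described here.

Some questions remain. We have not determined the prefactors, or how the Brownian exponent changes between $s_0$ and $s_1$. Our bounds also leave room for transitions between phases of extensive activity, such as the one found in [2,5]. The non-extensive transition itself occurs at every temperature and density, and even in a one-component fluid. It is produced by the compression of the repulsive cores, and is not by itself evidence of glassiness.

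**References**

[1] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk and F. van Wijland, Phys. Rev. Lett. **98**, 195702 (2007).

[2] L. O. Hedges, R. L. Jack, J. P. Garrahan and D. Chandler, Science **323**, 1309 (2009).

[3] W. Kob and H. C. Andersen, Phys. Rev. E **51**, 4626 (1995).

[4] E. Pitard, V. Lecomte and F. van Wijland, arXiv:1105.2460.

[5] C. J. Fullerton and R. L. Jack, J. Chem. Phys. **138**, 224506 (2013); arXiv:1302.6880.

[6] A. Das and D. T. Limmer, J. Chem. Phys. **151**, 244123 (2019); arXiv:1909.03589.

[7] R. L. Jack, I. R. Thompson and P. Sollich, Phys. Rev. Lett. **114**, 060601 (2015).

[8] J. Dolezal and R. L. Jack, arXiv:1906.07043.

[9] D. Hardin, E. B. Saff, R. Shu and E. Tadmor, arXiv:2010.05431.

[10] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).

[11] D. Serre, arXiv:1705.00331; for tensors supported on graphs, arXiv:2002.09157.

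[12] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Sec. 6.3.

[13] R. Chetrite and H. Touchette, J. Stat. Mech. P12001 (2015).
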